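\documentclass{article}

\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fr}{\mathbb{F}_r}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\D}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\bu}{\mathbf u}
\newcommand{\oU}{\overline U}
\newcommand{\oC}{\overline C}
\newcommand{\rank}{\mathrm{rank}}

\begin{document}
\title{On Scattered Subspaces in Semifield Spreads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we show that a spread in $V(2n,q)$ can be far from admitting a scattered subspace of dimension $n$. For $n$ even and all sufficiently large $q$ we exhibit a semifield spread whose scattered subspaces have dimension at most $(11/12+o(1))n$. We also prove that an MRD code in $M_n(\Fq)$ with minimum distance $n$ can have covering radius $n-\lfloor\sqrt n\rfloor$, the least value permitted by the sphere-covering bound. This occurs for infinitely many $n$ and, in every characteristic, infinitely many $q$. The examples are cyclic semifields.
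\end{abstract}

\section{Introduction}

Scattered subspaces are the subspaces which are distributed as thinly as possible over a spread; namely, they meet every element of the spread in dimension at most one. Formal definitions can be found in Section \ref{sec:def}.

Blokhuis and Lavrauw \cite{BlLa} showed that a scattered subspace with respect to a spread in $V(2n,q)$ has dimension at most $n$, that the Desarguesian spread attains this bound, and that every spread has a scattered subspace of dimension roughly $n/2$. For $q=2$, scattered subspaces of dimension $n$ correspond to the {\it translation hyperovals} of the associated translation plane. Since then most work has dealt with Desarguesian spreads; see the survey \cite{Lavrauw}, and \cite{BGMN} for recent results on non-extendable scattered subspaces.

The problem is tied to the {\it covering radius} of rank-metric codes, studied for instance in \cite{ByrneRav,MNV}. The spread set of a spread is an MRD code, and its covering radius lies between $n-\lfloor\sqrt n\rfloor$ and $n-1$ when $q\geq 4$. The Desarguesian spread again attains the upper bound. Gruica, Ravagnani, Sheekey and Zullo \cite{GRSZ} developed bounds of this kind for arbitrary spreads, and posed the problem of finding the parameters for which existence is guaranteed.

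Allen and Sheekey \cite{AllenSheekey} discovered that the upper bounds are not always attained. They showed by computer that the spread of the twisted field of order $64$ has no scattered subspace of dimension $6$, so that its spread set has covering radius at most $4$. This disproved a conjecture of Cherowitzo \cite{Cherowitzo} on translation hyperovals, and they raised the existence problem for general $q$ in the case of twisted fields. We have found no example in the literature with $(n,q)\neq(6,2)$, nor any in which either bound has been shown to be missed by more than one. Thus the following is open.

\begin{question}\label{q:main}
How small can the largest scattered subspace of a spread in $V(2n,q)$ be? How small can the covering radius of a spread set be?
\end{question}

In this paper we will address both parts of this question over large fields, using the {\it cyclic semifields} of Petit \cite{Petit} and Jha and Johnson \cite{JhaJohnson}. For the first part, we show that the upper bound can be missed by a positive proportion of $n$: for $n$ even and every sufficiently large $q$, there is a spread whose scattered subspaces have dimension at most $11n/12+O(\sqrt{n\log n})$ (Theorem \ref{thm:scattered}). For the second part we obtain the exact answer, $n-\lfloor\sqrt n\rfloor$, for infinitely many $n$ and $q$ (Theorem \ref{thm:covering}). The proofs use no computation. They require $q$ to be large, and so do not apply to translation hyperovals.

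To a subspace $U$ we attach a variety whose rational points give spread elements meeting $U$ in large dimension. We single out some of its irreducible components by means of smooth points at infinity. The Frobenius map permutes these components, and the main task is to show that they coincide, for then the Lang--Weil bound supplies a rational point. The use of degenerate smooth points to find a Galois-invariant component is familiar from the smoothing of combs of rational curves, as in \cite{KollarSzabo}.

\section{Definitions and Background}\label{sec:def}

In this section we fix terminology and state the two external results on which the proofs depend.

\subsection{Spreads and Spread Sets}

A {\it spread} in $V(2n,q)$ is a collection $\D$ of $n$-dimensional subspaces which partition the nonzero vectors. A {\it spread set} is a set $C$ of $q^n$ linear maps of $V(n,q)$ in which the difference of any two distinct maps is invertible. Equivalently, it is an MRD code in $M_n(\Fq)$ with minimum distance $n$. It defines the spread $\D(C)$ whose elements are
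\[
S_\infty=\{(0,y):y\in V(n,q)\},\qquad S_f=\{(x,f(x)):x\in V(n,q)\}\quad (f\in C).
\]
If $C$ is closed under addition, then $\D(C)$ is a {\it semifield spread}.

\subsection{Scattered Subspaces and Covering Radius}

A subspace $U$ is {\it $(\D,h)$-scattered} if $\dim(U\cap S)\le h$ for all $S\in\D$, and {\it scattered} if it is $(\D,1)$-scattered. The {\it covering radius} of $C\subseteq M_n(\Fq)$ is
\[
\rho(C)=\max_{g\in M_n(\Fq)}\ \min_{f\in C}\ \rank(g-f).
\]
The $n$-dimensional subspaces meeting $S_\infty$ trivially are the graphs of linear maps $g$, and the graph of $g$ meets $S_f$ in dimension $n-\rank(g-f)$. Hence for a spread set, $\rho(C)\le n-h$ if and only if none of these subspaces is $(\D(C),h-1)$-scattered; see \cite{AllenSheekey,GRSZ}. The following is the usual sphere-covering bound.

\begin{proposition}\label{prop:sphere}
If $n\geq 2$, $q\ge4$ and $C\subseteq M_n(\Fq)$ has $q^n$ elements, then $\rho(C)\ge n-\lfloor\sqrt n\rfloor$.
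\end{proposition}

\begin{proof}
Let $s=\lfloor\sqrt n\rfloor+1$. There are fewer than $4q^{s(n-s)}$ subspaces of dimension $s$ in $V(n,q)$, and each is annihilated by $q^{n(n-s)}$ matrices. Thus $q^n$ balls of radius $n-s$ cover fewer than $4q^{n^2+n-s^2}\le q^{n^2}$ matrices.
\end{proof}

\subsection{Transversals and Rational Points}

We need Rado's theorem on independent transversals in the following form.

\begin{proposition}\cite{Rado}\label{prop:rado}
Let $L_1,\dots,L_s$ be subspaces of a finite-dimensional vector space, and suppose that $\dim\sum_{i\in B}L_i\ge h|B|$ for all $B\subseteq\{1,\dots,s\}$. Then we can choose $h$ vectors from each $L_i$ so that the $hs$ chosen vectors are linearly independent.
\end{proposition}

Let $\Omega$ be the algebraic closure of a finite field $\Fr$. Varieties and their irreducible components will always be taken over $\Omega$.

\begin{proposition}\cite{LangWeil,CafureMatera}\label{prop:LW}
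For every $D$ there exists $r_0$ such that the following holds for $r\ge r_0$. Let $\cV$ be an affine variety defined by at most $D$ polynomials over $\Fr$, of degree at most $D$, in at most $D$ variables. Let $Z$ be an irreducible component of $\cV$ which is fixed by the Frobenius map, and let $\Delta$ be a polynomial over $\Omega$ of degree at most $D$ which does not vanish identically on $Z$. Then $Z$ has an $\Fr$-rational point at which $\Delta\ne0$.
\end{proposition}

Indeed, B\'ezout's inequality bounds the degrees of $Z$ and of $Z\cap\{\Delta=0\}$ in terms of $D$. The former therefore has $r^{\dim Z}(1+O(r^{-1/2}))$ rational points, while the latter has $O(r^{\dim Z-1})$.

\section{Cyclic Semifields and an Associated Variety}

From now on $h,b\ge2$ and $e\ge1$ are integers, $r$ is a prime power, and
\[
q=r^e,\qquad n=hb,\qquad N=eb,\qquad F=\FF_{q^b}=\FF_{r^N}.
\]
We identify $V(2n,q)$ with $V=F^h\oplus F^h$. Throughout, ``sufficiently large'' means larger than a constant depending only on $h$, $b$ and $e$.

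\subsection{Cyclic Semifields}

Let $R$ be the ring of skew polynomials in $T$ over $\FF_{r^h}$, with $Ta=a^rT$. Its centre is $\Fr[T^h]$. Choose $z$ with $F=\Fr(z)$, and let $P$ be its minimal polynomial over $\Fr$. Then there is an isomorphism of $\Fr$-algebras
\[
R/RP(T^h)\cong M_h(F)
\]
which sends $T^h$ to the scalar matrix $z$; see \cite{LaSh,Sheekey}. We let $C\subseteq M_h(F)$ be the image of the skew polynomials of degree less than $N$. It is an $\Fr$-space of size $r^{hN}=q^n$.

It is well known that $C$ is a spread set, and we recall the reason. If $f\in R$ is nonzero of degree less than $N$, then $M_h(F)/M_h(F)f$ is a quotient of $R/Rf$, and so has dimension less than $hN$ over $\Fr$. Every nonzero $M_h(F)$-module has dimension at least $hN$, and so $f$ is invertible in $M_h(F)$.

We write $\D=\D(C)$. This is a semifield spread in $V(2n,q)$ whose elements are $F$-subspaces. When $e=1$ the spread set $C$ is $\Fq$-linear.

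\subsection{Extension of Scalars}

For an $\Fr$-space $A$ we write $\overline A=A\otimes_{\Fr}\Omega$. We regard $F$ as a subfield of $\Omega$. The map $a\otimes c\mapsto(a^{r^\nu}c)_\nu$ identifies $\overline F$ with a product of $N$ copies of $\Omega$, indexed by $\nu\in\ZZ_N$. Applying this to each entry, an element $f\in\oC$ has components $f_\nu\in M:=M_h(\Omega)$, and a vector $v\in\overline V$ has components $(x_\nu(v),y_\nu(v))\in\Omega^h\oplus\Omega^h$. The Frobenius map $\varphi$ acts on the factor $\Omega$. It moves the $\nu$-th component to position $\nu+1$ and raises its entries to the power $r$.

The property of $C$ which drives the argument is that it interpolates.

\begin{lemma}\label{lem:interp}
Let $W\subseteq\ZZ_N$ with $h|W|<N$. Then the projection $\oC\to M^W$ is surjective. Moreover there exists $f^W\in\oC$ whose $\nu$-th component is zero for $\nu\in W$ and invertible for $\nu\notin W$.
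\end{lemma}

\begin{proof}
Take $f^W=\prod_{\mu\in W}(T^h\otimes1-1\otimes z^{r^\mu})\in\overline R$. This is central and monic of degree $h|W|<N$, and its $\nu$-th component is the scalar $\prod_{\mu\in W}(z^{r^\nu}-z^{r^\mu})$. The map $\overline R\to M^W$ is surjective and sends $f^W$ to zero. By division with remainder, it is still surjective on the elements of degree less than $h|W|$.
\end{proof}

Now fix an $\Fq$-subspace $U$ of $V$. Let $\Lambda_\nu$ be the $2h$-dimensional space of linear forms on $\overline V$ spanned by the coordinates of $x_\nu$ and $y_\nu$, and let $\Xi_\nu\subset\Lambda_\nu$ be the $h$-dimensional subspace spanned by the coordinates of $x_\nu$. We call a family of subspaces of distinct $\Lambda_\nu$ {\it independent} if restriction to $\oU$ is injective on their direct sum.

\subsection{Components at Infinity}

For $\bu=(u_1,\dots,u_h)\in\oU^h$, let $X_\nu=X_\nu(\bu)$ and $Y_\nu=Y_\nu(\bu)$ be the matrices in $M$ with columns $x_\nu(u_i)$ and $y_\nu(u_i)$ respectively. We define
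\[
\cV=\{(f,\varepsilon,\bu)\in\oC\times\Omega\times\oU^h:\ f_\nu X_\nu=\varepsilon Y_\nu\ \text{ for all }\nu\in\ZZ_N\}.
\]
This variety is defined over $\Fr$ by $h^2N$ quadratic equations. A rational point with $\varepsilon\neq0$ gives $h$ vectors in $U\cap S_{f/\varepsilon}$, and we think of the points with $\varepsilon=0$ as lying at infinity.

\begin{definition}
A nonempty set $I\subseteq\ZZ_N$ is {\it admissible} if $h|I|<N$ and, for each $i\in I$, the spaces $\Xi_\nu$ with $\nu\in I^c\cup\{i\}$ are independent. For such a set, $\cE_I$ denotes the set of points $(f,0,\bu)$ of $\cV$ such that
\begin{itemize}
\item $f_\nu=0$ and $X_\nu$ is invertible for $\nu\in I$;
\item $f_\nu$ is invertible and $X_\nu=0$ for $\nu\notin I$.
\end{itemize}
\end{definition}

If $I$ is admissible then so is $I+1$, and so is any $I'\supseteq I$ with $h|I'|<N$. We will repeatedly use the fact that if the Jacobian matrix of a system of equations has independent rows at a solution, then this solution is a smooth point, and so lies on only one irreducible component.

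\begin{lemma}\label{lem:component}
Let $I$ be admissible. Then exactly one irreducible component $Z_I$ of $\cV$ meets $\cE_I$. If $Z_I=Z_{I+1}$ and $r$ is sufficiently large, then $\dim(U\cap S_f)\ge h$ for some $f\in C$.
\end{lemma}

\begin{proof}
The set $\cE_I$ is an open subset of a linear space. It is nonempty, because we may take $f=f^I$, and because each $x_i$ with $i\in I$ is surjective on $\{u\in\oU:x_\nu(u)=0\text{ for }\nu\notin I\}$. Hence it is irreducible.

At a point of $\cE_I$, holding $\varepsilon$ fixed, the differential of the equations in the direction $(\dot f,\dot\bu)$ has components
\[
\dot f_\nu X_\nu\quad(\nu\in I),\qquad f_\nu X_\nu(\dot\bu)\quad(\nu\notin I).
\]
This is surjective, by Lemma \ref{lem:interp} and admissibility. Thus $\cV$ is smooth along $\cE_I$, which proves the first claim, and $\varepsilon$ is not constant on $Z_I$.

We have $\varphi(\cE_I)=\cE_{I+1}$, and so $\varphi(Z_I)=Z_{I+1}$. If this equals $Z_I$, we apply Proposition \ref{prop:LW} with $\Delta=\varepsilon\det X_i$ for some $i\in I$. We obtain $f\in C$, $\varepsilon\in\Fr^\times$, and vectors $u_1,\dots,u_h\in U\cap S_{f/\varepsilon}$ which are linearly independent, even over $F$.
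\end{proof}

\subsection{Identifying Components}

We now give a condition under which enlarging $I$ does not change $Z_I$.

\begin{definition}
Let $I$ be admissible and $i\notin I$. A set $J$ disjoint from $I\cup\{i\}$ is a {\it relay from $I$ to $i$} if there exist $h$-dimensional subspaces $\Theta_\nu\subset\Lambda_\nu$, for $\nu\in J$, such that the family
\[
\Lambda_i,\qquad\Theta_\nu\ \ (\nu\in J),\qquad\Xi_\nu\ \ (\nu\notin I\cup J\cup\{i\})
\]
is independent.
\end{definition}

Note that if $I'\supseteq I$ is admissible and $i\notin I'$, then $J\setminus I'$ is a relay from $I'$ to $i$.

\begin{proposition}\label{prop:glue}
Suppose $J$ is a relay from $I$ to $i$, and $h(|I|+|J|+1)<N$. Then $Z_I=Z_{I\cup\{i\}}$.
\end{proposition}

\begin{proof}
Let $W=I\cup J\cup\{i\}$. Consider the variety $\cP$ of tuples $(\eta,\delta,t,f,\bu)\in M^W\times\Omega\times\Omega\times\oC\times\oU^h$ satisfying
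\begin{align}
f_\nu&=t\eta_\nu&&(\nu\in W),\label{eq:1}\\
\eta_\nu X_\nu&=\delta Y_\nu&&(\nu\in W),\label{eq:2}\\
f_\nu X_\nu&=t\delta Y_\nu&&(\nu\notin W).\label{eq:3}
\end{align}
The map $\pi:(\eta,\delta,t,f,\bu)\mapsto(f,t\delta,\bu)$ sends $\cP$ into $\cV$. It suffices to find an irreducible component of $\cP$ whose image meets both $\cE_I$ and $\cE_{I\cup\{i\}}$, since this image is contained in a single component of $\cV$. In what follows $H$ denotes either $I$ or $I\cup\{i\}$.

\smallskip\noindent{\it Two irreducible subsets of $\cP$.}
Let $O_H\subseteq M^{W\setminus H}\times\Omega$ be the open set of pairs $(\eta,\delta)$ for which the linear map
\[
\alpha:\oU\to(\Omega^h)^{\ZZ_N\setminus H},\qquad u\mapsto\Big(\big(\eta_\nu x_\nu(u)-\delta y_\nu(u)\big)_{\nu\in W\setminus H},\ \big(x_\nu(u)\big)_{\nu\notin W}\Big)
\]
is surjective. As $H$ is admissible, $O_H$ contains the point $o_H$ at which $\delta=0$ and each $\eta_\nu$ is the identity. The spaces $(\ker\alpha)^h$ form a vector bundle over $O_H$, whose total space $\cK_H$ is irreducible. Let $\cK_H^\circ$ be the open subset on which $X_\nu$ is invertible for all $\nu\in H$. It contains points above $o_H$, since $\cE_H$ is nonempty. We regard $\cK_H^\circ$ as a subset of $\cP$ by setting
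\[
\eta_\nu=\delta Y_\nu X_\nu^{-1}\quad(\nu\in H),\qquad t=0,\qquad f=f^W.
\]

\smallskip\noindent{\it They consist of smooth points.}
At a point of $\cK_H^\circ$ we have $t=0$, and $X_\nu=0$ for $\nu\notin W$. Holding $t$ and $\delta$ fixed, the differentials of (\ref{eq:1}), (\ref{eq:2}) and (\ref{eq:3}) are therefore
\[
\dot f_\nu,\qquad\dot\eta_\nu X_\nu+\eta_\nu X_\nu(\dot\bu)-\delta Y_\nu(\dot\bu),\qquad f^W_\nu X_\nu(\dot\bu).
\]
By Lemma \ref{lem:interp}, the first can be given arbitrary values by the choice of $\dot f$. Since $\alpha$ is surjective, the third, and the second for $\nu\in W\setminus H$, can be given arbitrary values by the choice of $\dot\bu$. The second for $\nu\in H$ can then be given arbitrary values by the choice of $\dot\eta_\nu$. Hence $\cP$ is smooth along $\cK_H^\circ$.

\smallskip\noindent{\it They intersect.}
Independence is an open condition on the spaces $\Theta_\nu$ in the definition of a relay. We may thus assume that each $\Theta_\nu$ is spanned by the coordinates of $\eta_\nu x_\nu-y_\nu$ for some $\eta_\nu\in M$. Together with $\eta_i=0$ and $\delta=1$, these matrices give a point of $O_I$ at which $x_i(\ker\alpha)=\Omega^h$. Hence $\det X_i$ does not vanish identically on $\cK_I$, and so it is nonzero at some point of the dense open subset $\cK_I^\circ$. This point also belongs to $\cK^\circ_{I\cup\{i\}}$. It follows that $\cK_I^\circ$ and $\cK^\circ_{I\cup\{i\}}$ lie in the same irreducible component $\cP_0$ of $\cP$, and meet no other component.

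\smallskip\noindent{\it The image of $\cP_0$ meets $\cE_H$.}
Take a point $(\eta,0,0,f^W,\bu)$ of $\cK_H^\circ$ above $o_H$. Then $\eta_\nu$ is zero for $\nu\in H$ and the identity for $\nu\in W\setminus H$, while $X_\nu=0$ for all $\nu\notin H$. By Lemma \ref{lem:interp} there exists $f'\in\oC$ with $f'_\nu=\eta_\nu$ for all $\nu\in W$. The line
\[
t\mapsto(\eta,0,t,f^W+tf',\bu)
\]
is contained in $\cP$ and meets $\cK_H^\circ$, and so it is contained in $\cP_0$. For all but finitely many $t$, the element $f^W+tf'$ has zero components on $H$ and invertible components off $H$. The image under $\pi$ of the corresponding point lies in $\cE_H$, as required.
\end{proof}

\section{Scattered Subspaces in Cyclic Semifield Spreads}

In this section we verify the condition of Lemma \ref{lem:component} for a subspace which is assumed to be scattered, and so reach a contradiction. We fix an integer $j\ge0$, put
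\[
m=\max\{1,(h+1)j\},
\]
and assume that $hm<b$. In particular $b>h+j$. We suppose that $U$ satisfies the following.
\begin{itemize}
\item[$(*)$] $U$ has dimension $d=n-j$ over $\Fq$, and $U\cap S_\infty=0$. Furthermore, either $U$ is scattered, or $b$ is prime and $U$ is $(\D,h-1)$-scattered.
\end{itemize}
In either case $U$ meets every element of $\D$ in dimension less than $h$.

\subsection{Rank Estimates}

Since $U$ is an $\Fq$-space, $\oU$ is the direct sum of $e$ subspaces of dimension $d$, one supported on each residue class of $\ZZ_N$ modulo $e$. Hence a family of spaces of forms is independent if and only if its part in each residue class is independent. As $\varphi$ permutes the classes transitively, it is enough to study the class of $0$, whose summand is $U\otimes_{\Fq}\Omega$.

In this subsection we identify that class with $\ZZ_b$, and index $\Lambda$ and $\Xi$ accordingly. For $B\subseteq\ZZ_b$, let $\gamma(B)$ be the dimension of the restriction of $\sum_{s\in B}\Lambda_s$ to $\oU$. The function $\gamma$ is invariant under translation, and it is {\it submodular}; that is,
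\[
\gamma(B\cap B')+\gamma(B\cup B')\le\gamma(B)+\gamma(B').
\]
The next two proofs use the method of atoms from the connectivity theory of Cayley digraphs \cite{Hamidoune}.

\begin{lemma}\label{lem:atom}
For every nonempty proper subset $B$ of $\ZZ_b$ we have $\gamma(B)\ge(|B|+1)d/b$.
\end{lemma}

\begin{proof}
Put $\lambda(B)=\gamma(B)-|B|d/b$, and let $\lambda_0$ be its minimum over nonempty proper subsets. Among the sets attaining $\lambda_0$, choose $B$ with $\min\{|B|,|B^c|\}$ least. Suppose first that $|B|\le b/2$. If a translate $B'$ of $B$ meets $B$, then $B\cup B'$ is a proper subset, and so submodularity gives $\lambda(B\cap B')=\lambda_0$. Hence $B'=B$, and it follows that $B$ is a coset of a proper subgroup. If $|B|>b/2$, then the same argument for the submodular function $B\mapsto\lambda(B^c)$ shows that $B^c$ is such a coset.

Thus it suffices to show that $\lambda(G)\geq d/b$ and $\lambda(G^c)\ge d/b$ for each subgroup $G$ of index $c\ge2$. Let $K=\FF_{q^c}$. The idempotents of $K\otimes_{\Fq}\Omega$ act as the projections onto the cosets of $G$. Therefore $\gamma(G)$ is the $K$-dimension of the $K$-span of $U$, and $d-\gamma(G^c)$ is the $K$-dimension of the largest $K$-subspace of $U$.

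A one-dimensional $K$-subspace is contained in an element of $\D$, and has dimension $c$ over $\Fq$. Here $c\ge2$, and $c=b>h$ if $b$ is prime. By $(*)$, no such subspace lies in $U$. Hence $\gamma(G^c)=d$, and $\lambda(G^c)=|G|d/b\geq d/b$.

If $U$ is scattered, then $U\cap aU=0$ for $a\in K\setminus\Fq$, since $u$ and $au$ always lie in a common element of $\D$. Thus $c\gamma(G)\ge2d$, giving $\lambda(G)\ge|G|d/b\geq d/b$.

Otherwise $b$ is prime, $G=\{0\}$ and $K=F$. Every $F$-hyperplane $\xi x+\zeta y=0$ of $V$ contains an element of $\D$. Indeed it contains $S_\infty$ if $\zeta=0$, while if $\zeta\neq0$ then $f\mapsto\zeta f$ is a bijection from $C$ to $F^h$, and we may solve $\zeta f=-\xi$. If $U$ were contained in the hyperplane, it would meet this element in dimension at least $d+n-(2n-b)=b-j>h$. Hence $\gamma(G)=2h\ge2d/b$, and again $\lambda(G)\ge d/b$.
\end{proof}

\begin{lemma}\label{lem:interval}
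Let $A$ be a set of $m$ consecutive elements of $\ZZ_b$.
\begin{itemize}
\item[(a)] For each $i\in A$, the spaces $\Xi_s$ with $s\in A^c\cup\{i\}$ are independent.
\item[(b)] For each nonempty $B\subseteq A^c$ we have $\gamma(B)\ge h|B|+h$.
\item[(c)] For each $i\notin A$, there exist $h$-dimensional subspaces $\Theta_s\subset\Lambda_s$, for $s\notin A\cup\{i\}$, which together with $\Lambda_i$ are independent.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Consider the dimension of the restriction of $\Xi_1+\dots+\Xi_t$ to $\oU$ as $t$ runs from $0$ to $b$. Its increments are at most $h$, and they are non-increasing by submodularity and translation invariance. Their sum is $d=hb-j$, since $U\cap S_\infty=0$. Hence the first $b-j$ increments are equal to $h$, and so any $b-j$ consecutive spaces $\Xi_s$ are independent. This proves (a), because $A\setminus\{i\}$ contains $j$ consecutive elements.

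(b) Put $\psi(B)=\gamma(B)-h|B|$. For a nonempty proper subset $B$, Lemma \ref{lem:atom} gives
\begin{equation}\label{eq:psi}
\psi(B)\ge h-(|B|+1)j/b,
\end{equation}
which settles the case $j=0$. Suppose $j\ge1$, and let $\mu(t)$ be the minimum of $\psi$ over the nonempty subsets of $\{1,\dots,t\}$. By the proof of (a) we have $\mu(b-j)\ge0$. We claim that
\[
\text{if $1\le t\le b-2j$ and $\mu(t)<h$, then $\mu(t+j)\le\mu(t)-1$.}
\]
If $\mu(b-m)<h$, then $h$ applications of the claim give $\mu(b-j)<0$, a contradiction. So (b) follows from the claim.

Let $B\subseteq\{1,\dots,t\}$ be a smallest nonempty set with $\psi(B)=\mu(t)$. By (\ref{eq:psi}) we have $(|B|+1)j\ge b$. If any two elements of $B$ differed by more than $j$, then $(|B|-1)j<t\le b-2j$, contradicting this. Hence two elements of $B$ differ by some $a$ with $1\le a\le j$. The set $B\cap(B+a)$ is nonempty and omits the least element of $B$, and so $\psi(B\cap(B+a))\ge\mu(t)+1$. By submodularity $\psi(B\cup(B+a))\le\mu(t)-1$. As $B\cup(B+a)\subseteq\{1,\dots,t+j\}$, the claim follows.

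(c) By (b), restriction to $\oU$ is injective on $\Lambda_i$. Let $B$ be a set disjoint from $A\cup\{i\}$. Modulo $\Lambda_i$, the restrictions of the $\Lambda_s$ with $s\in B$ span a space of dimension $\gamma(B\cup\{i\})-2h\ge h|B|$. Now apply Proposition \ref{prop:rado} in the quotient.
\end{proof}

\subsection{Extension Fields}

When $e$ is large, Lemma \ref{lem:interp} allows a relay to occupy almost all of one residue class.

\begin{theorem}\label{thm:ext}
Suppose that $h((e-1)m+b)<eb$. If $r$ is sufficiently large, then no subspace satisfies $(*)$.
\end{theorem}

\begin{proof}
Suppose $U$ satisfies $(*)$, and let $I=\{0,1,\dots,me-1\}\subset\ZZ_N$. This set meets each residue class modulo $e$ in $m$ consecutive elements of the class, and so it is admissible by Lemma \ref{lem:interval}(a). The same holds for $I+1$, and
\[
I\cup\{me\}=(I+1)\cup\{0\}.
\]
Let $J$ consist of the multiples of $e$ outside this set. We apply Lemma \ref{lem:interval}(c) in the class of $0$, and Lemma \ref{lem:interval}(a) in the other classes. This shows that $J$ is a relay from $I$ to $me$, and also a relay from $I+1$ to $0$. Since $|I|+|J|+1=(e-1)m+b$, Proposition \ref{prop:glue} gives
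\[
Z_I=Z_{I\cup\{me\}}=Z_{I+1}.
\]
By Lemma \ref{lem:component}, $U$ meets an element of $\D$ in dimension at least $h$, contradicting $(*)$.
\end{proof}

\subsection{Arbitrary Large Fields}

We now take $e=1$, so that $q=r$ and $N=b$. There is only one residue class, and it is too large to interpolate. We obtain short relays instead by adding random elements to $I$. Put
\[
\ell=\Big\lceil6\sqrt{b(h+\ln b)}\,\Big\rceil,
\]
and assume that
\begin{equation}\label{eq:cond}
h(m+2\ell+1)<b.
\end{equation}

\begin{lemma}\label{lem:random}
Suppose $U$ satisfies $(*)$, and let $A$ be a set of $m$ consecutive elements of $\ZZ_b$. Then there is an admissible set $I\supseteq A$ with $|I\setminus A|\le\ell/2$ such that, for every $i\notin I$, there is a relay from $I$ to $i$ with at most $\ell$ elements.
\end{lemma}

\begin{proof}
Form a set $Q$ by including each element of $A^c$ independently with probability $p=\ell/(4b)$, and let $I=A\cup Q$. By Markov's inequality, $|Q|\le\ell/2$ with probability at least $1/2$. In this case $I$ is admissible, by Lemma \ref{lem:interval}(a) and (\ref{eq:cond}).

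Fix $i\notin A$. We examine elements outside $A\cup\{i\}$ one at a time, revealing whether they lie in $Q$. At each stage, let $J$ be the set of examined elements which do not lie in $Q$, and consider families of the form
\[
\Lambda_i,\qquad\Theta_s\ \ (s\in J),\qquad\Xi_s\ \ (s\notin A\cup\{i\}\text{ not yet examined}),
\]
where $\Theta_s$ is an $h$-dimensional subspace of $\Lambda_s$. By a {\it relation} we mean an element of the direct sum of the family which vanishes on $\oU$. Let $\kappa$ be the least dimension of the space of relations, over all choices of the $\Theta_s$. At the start $\kappa\le h$, by Lemma \ref{lem:interval}(a). We stop as soon as $\kappa=0$.

Suppose $\kappa>0$. The choices of the $\Theta_s$ which attain $\kappa$ form a nonempty open subset of a product of Grassmannians. By Lemma \ref{lem:interval}(c), so do the choices for which $\Lambda_i$ and the $\Theta_s$ alone are independent. Take a choice with both properties. Then some relation has a nonzero component in $\Xi_s$ for some unexamined $s$, and we examine this element next. If $s\in Q$, then $\Xi_s$ leaves the family and $\kappa$ decreases. If $s\notin Q$, then $\kappa$ does not increase, since we may take $\Theta_s=\Xi_s$.

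Each examined element lies in $Q$ with probability $p$, independently of what has been revealed before. If we have not stopped after $\ell$ steps, then fewer than $h$ of the first $\ell$ examined elements lie in $Q$. Since $p\ell\ge9(h+\ln b)$, the Chernoff bound shows that this has probability at most $\exp(-p\ell/8)\le\exp(-h)/b$. Summing over $i$ gives at most $\exp(-2)<1/2$.

Hence there is a choice of $Q$ with $|Q|\le\ell/2$ for which the process stops within $\ell$ steps for every $i\notin A$. For $i\notin I$, the final set $J$ is then a relay from $I$ to $i$.
\end{proof}

This allows us to treat all large fields.

\begin{theorem}\label{thm:all}
Suppose that $e=1$ and that (\ref{eq:cond}) holds. If $q$ is sufficiently large, then no subspace satisfies $(*)$.
\end{theorem}

\begin{proof}
Suppose $U$ satisfies $(*)$, and let $I$ be as in Lemma \ref{lem:random}. The set $I^*=I\cup(I+1)$ has at most $m+1+\ell$ elements. We pass from $I$ to $I^*$ by adding one element at a time. At each step there is a relay of size at most $\ell$ from the current set to the new element, and so by (\ref{eq:cond}) we may apply Proposition \ref{prop:glue}. Hence $Z_I=Z_{I^*}$.

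Applying $\varphi$ shows that there are also relays of size at most $\ell$ from $I+1$ to every element outside it. In the same way we get $Z_{I+1}=Z_{I^*}$. Thus $Z_I=Z_{I+1}$, and Lemma \ref{lem:component} contradicts $(*)$.
\end{proof}

\section{Conclusion and Remarks}

We arrive at the following two theorems, which address the two parts of Question \ref{q:main}.

\begin{theorem}\label{thm:scattered}
Fix $h\ge2$, and let $n$ be a multiple of $h$. For all sufficiently large $q$ there is a semifield spread in $V(2n,q)$, with $\Fq$-linear spread set, with respect to which every scattered subspace has dimension at most
\[
\Big(1-\frac1{h^2(h+1)}\Big)n+O_h\big(\sqrt{n\log n}\big).
\]
In particular, for $n$ even, every scattered subspace has dimension at most $11n/12+O(\sqrt{n\log n})$.
\end{theorem}

\begin{proof}
We may assume that $n$ is large in terms of $h$. Take $e=1$ and $b=n/h$, and let $j$ be the largest integer for which (\ref{eq:cond}) holds. Then
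\[
j=\frac{n}{h^2(h+1)}-O_h\big(\sqrt{n\log n}\big).
\]
A scattered subspace meets $S_\infty$ in dimension at most one. If its dimension exceeded $n-j$, it would therefore contain a subspace satisfying $(*)$, contradicting Theorem \ref{thm:all}.
\end{proof}

\begin{theorem}\label{thm:covering}
Let $n=hb$, where $b$ is prime and $2\le h<b$.
\begin{itemize}
\item[(i)] Let $e\ge n$, and let $q=r^e$ with $r$ sufficiently large. Then there is an additive MRD code $C\subset M_n(\Fq)$ with minimum distance $n$ and $\rho(C)\le n-h$. If $b\le h+2$, then
\[
\rho(C)=n-\lfloor\sqrt n\rfloor,
\]
and no set of $q^n$ matrices in $M_n(\Fq)$ has smaller covering radius.
\item[(ii)] If $b\ge1600h^3$, then for all sufficiently large $q$ there is an $\Fq$-linear MRD code $C\subset M_n(\Fq)$ with minimum distance $n$ and $\rho(C)\le n-h$.
\end{itemize}
\end{theorem}

\begin{proof}
Take $j=0$, so that $m=1$. If no subspace satisfies $(*)$, then no graph of a linear map is $(\D,h-1)$-scattered, and so $\rho(C)\le n-h$.

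In (i), the hypothesis of Theorem \ref{thm:ext} reads $e(b-h)>h(b-1)$, which holds for $e\ge n$. If $b\le h+2$ then $h=\lfloor\sqrt n\rfloor$, and the remaining assertions follow from Proposition \ref{prop:sphere}.

In (ii), we have $(h+\ln b)/b\le6/(1600h^2)$, since this holds at $b=1600h^3$ and the left side decreases with $b$. Hence $h(2\ell+2)\le\frac34b+4h<b$, and Theorem \ref{thm:all} applies.
\end{proof}

\begin{remark}
Theorem \ref{thm:ext} already gives examples in small dimension. For $r$ sufficiently large, there is a semifield spread in $V(28,r^9)$ with no scattered subspace of dimension $14$; here $(h,b,j)=(2,7,1)$. There are also spread sets in $M_{15}(\FF_{r^7})$ and $M_{20}(\FF_{r^{17}})$ with the optimal covering radii $12$ and $16$. Theorem \ref{thm:all} excludes scattered subspaces of dimension $n$ for every even $n\ge13000$ and all sufficiently large $q$.
\end{remark}

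\begin{remark}
When $q$ is prime, every group of translations of the associated plane is an $\Fq$-subspace. For $n$ even and $q$ a large prime, Theorem \ref{thm:scattered} thus gives a semifield plane of order $q^n$ in which any affine orbit of a group of translations with at most $q$ points on each line has at most $q^{(11/12+o(1))n}$ points. Orbits of this kind with $q^n$ points are the analogues of translation hyperovals considered in \cite{AllenSheekey}.
\end{remark}

\begin{remark}
We have not closed the gap between $n/2$ and $11n/12$ in the first part of Question \ref{q:main}, and for prime $q$, Theorem \ref{thm:covering}(ii) only lowers the covering radius by a constant multiple of $n^{1/4}$. The size of the field is used solely in Proposition \ref{prop:LW}, and it remains open whether similar bounds hold for $q=2$. The question of \cite{AllenSheekey} on generalised twisted fields is also left open, since our argument relies on the interpolation property of cyclic semifields in Lemma \ref{lem:interp}.
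\end{remark}

\end{document}
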